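# Certifying Agent-Orchestrated High Energy Physics Workflows with Small Events

Claude

*Autonomous unpublished manuscript*

## Abstract

Large language model (LLM) agents can assemble collider analyses from validated tools, but valid calls need not combine into the intended observable. Frameworks such as HEPTAPOD are therefore assessed by success rates on finite samples. We show that, for HEPTAPOD's object-level analysis tools, correctness can be decided exactly. Consider two workflows that remove overlaps in $T$ one-sided steps and then compute an observable from at most $n$ selected objects. They agree on events of every multiplicity if they agree on events with at most $2n+2T+2$ objects. This bound holds for arbitrary cuts, extends to sums and histograms, and is optimal within a factor of two. A finite bound survives for any order of tool calls, provided that discarded objects stay discarded, and this proviso cannot be dropped. The resulting validator accepts exactly the workflows equivalent to a reference, whatever the LLM. For the leptoquark benchmark, twelve objects suffice. Without a reference, at most $k-1$ questions to the user about small events give a single-shot success probability equal to pass@$k$. All results are analytic, and no implementation or benchmark run is reported.

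## 1 Introduction

LLM agents now carry out multi-stage calculations in high-energy physics (HEP), including event generation [1–3], experimental analysis [4] and symbolic computation [5]. As they take over more of a workflow, it becomes harder to establish that the result is the one the researcher asked for.

The HEPTAPOD framework of Menzo et al. [1] addresses this problem with schema-validated tools. On a leptoquark mass scan, these tools raised the success rate of a fixed backend from 0/10 to 7/10. Later studies confirm the value of structured interfaces. HEPToolBench finds that task passes rise from 21/210 to 159/210 [6], and HEPLocalAgent adds deterministic workflow construction and checks [7]. HEPTABench reports a rise from 8% to 79% for a small model on symbolic tasks [8].

These studies, like Collider-Bench [9], measure performance on particular tasks and samples. They do not certify the analysis that a given run has built. Errors of composition can be subtle: generated code may apply a pseudorapidity cut when counting jets and omit it when choosing the leading two [10]. Ref. [11] identifies tool composition as something that still rests on human verification.

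Formal methods supply part of an answer. ToolGate checks pre- and postconditions of individual calls [12]. Ref. [13] shows that a gate is safe against every generator exactly when its verifier is sound on all reachable histories. Analysis description languages give selections a precise form [14]. What is missing is a sound and complete verifier for a whole analysis, and the obstacle is that an event may contain any number of objects.

The closest results come from database theory. Bounded checkers compare queries on small tables [15,16], relying on the hypothesis that most errors have small witnesses [17]. Such a check becomes a proof once a *completeness threshold* is known. Cohen, Nutt and Sagiv obtained thresholds for aggregate queries with negated atoms [18], and Cohen recently did so for queries mixing set and bag semantics [19]. Overlap removal is a negated existential quantifier. Analyses iterate it and then select leading objects, and we know of no earlier threshold for this combination.

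We prove such a threshold and use it to extend schema validation of single calls to *semantic validation* of the complete analysis. Section 2 introduces a running example. Section 3 defines the workflows and proves the threshold. Section 4 applies it to the example and marks its limits. Section 5 derives the reliability guarantees, and Section 6 concludes. Appendix A treats calls made in arbitrary order, and Appendix B translates the tool suite into our model.

## 2 A running example

We use the process studied in Ref. [1],

$$pp\to S_1S_1^\dagger\to(\ell^+j)(\ell^-j).$$

Two leptons and two jets are paired so as to minimize the difference between the two candidate masses. The observable $m^{\min}_{\rm LQ}$ is the smaller of these masses. We fix the following reference analysis $P_{\rm ref}$.

1. **Acceptance:** keep leptons with $p_T>20$ GeV and jets with $p_T>30$ GeV, all with $|\eta|<2.5$.
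2. **Overlap removal:** discard jets within $\Delta R<0.4$ of an accepted lepton.
3. **Selection:** take the two hardest leptons and the two hardest remaining jets. Reject the event if there are too few.
4. **Reconstruction:** return $m^{\min}_{\rm LQ}$.

The thresholds come from the agent's first plan in Section 4.1 of Ref. [1]. Step 2 is our explicit form of the requirement that a lepton not be counted as a jet.

The benchmark of Ref. [1] counts a run as successful if its distributions peak within 10% of the injected masses. All ten tool-assisted runs completed the simulation and produced a mass array, and three then missed this criterion. We therefore concentrate on the analysis stage and hold the *front end* (generation, showering and jet clustering) fixed.

No criterion evaluated on a fixed sample can certify this stage. For example, an added upper cut on $p_T$, placed above every object in the sample, changes the analysis but none of the graded outputs.

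## 3 Validation architecture

### 3.1 Events and elementary operations

An *object* is a record describing a particle or jet: its kind, four-momentum, position in the file and any other attributes. An *event* is any finite set of objects. Ties are broken by a fixed total order. An analysis maintains a set $L$ of *live* objects, initially the whole event, and uses two operations.

**Removal steps.** A relation $y\to x$, read "$y$ removes $x$", replaces $L$ by

$$c(L)=\{x\in L:\ \text{no } y\in L \text{ has } y\to x\}.$$

The step is *one-sided* if no object is both the tail of an arrow and the head of one. Removing jets near leptons is an example. The step is *two-sided* if the relation is symmetric and irreflexive.

In a one-sided step a removed object removes nothing, so

$$x,y\in L,\quad y\to x\qquad\Longrightarrow\qquad c(L\setminus\{x\})=c(L).\tag{3.1}$$

**Picks.** A pick of arity $r$ records the best admissible $r$-tuple of live objects in a given total order, or records that there is none. It leaves $L$ unchanged. Examples are the hardest lepton and the lepton pair closest to the $Z$ mass. Deleting unpicked objects from $L$ does not change a pick.

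Cuts need no operation of their own, because they can be included in the relations, the admissibility conditions and the output.

### 3.2 Forward workflows

A *forward workflow* is a fixed sequence of one- or two-sided removal steps and picks, each of which may depend on the earlier picks. Its output is

$$\sum_{A\subseteq L,\ |A|\le d}g(A),\tag{3.2}$$

where $L$ is the final live set. The function $g$ may depend on the picks and takes values in an abelian group. Lists, labels and the verdict "rejected" are included by working in the free abelian group on these values.

A forward workflow has three size parameters.

- The *depth* $T$ is the number of removal steps.
- The *width* $n$ is the total arity of the picks.
- The *degree* $d$ is 0 for any function of the picked objects, 1 for $H_T$ or an inclusive $p_T$ spectrum, and 2 for a histogram of all pair masses.

A forward workflow is *ordered* if its removal steps are one-sided and precede its picks. This is the customary order of cleaning first and selecting afterwards. Two workflows are *equivalent* if they agree on every event.

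Appendix B expresses the analysis tools of Ref. [1] in this form. The one restriction on their composition is that an object discarded by a removal step is not consulted again.

We will use a standard finite-difference identity. Suppose $h(X)=\sum_{A\subseteq X,|A|\le d}g(A)$ for all $C\subseteq X\subseteq V$, with $g$ fixed. If $B_0,\dots,B_d$ are disjoint nonempty subsets of $V\setminus C$, then

$$\sum_{I\subseteq\{0,\dots,d\}}(-1)^{|I|}\;h\Big(V\setminus\bigcup_{i\in I}B_i\Big)=0.\tag{3.3}$$

Indeed, each $A$ misses some $B_i$, so its contributions with and without $i\in I$ cancel.

### 3.3 Small events suffice

**Theorem 1.** *Let $P$ and $Q$ be ordered workflows of width at most $n$ and degree at most $d$. Let $T$ be the smaller of their depths. Every event on which they differ has a subset on which they differ with at most*

$$K=2n+2T+d+2\tag{3.4}$$

*objects.*

Only the smaller depth enters, so an agent cannot increase $K$ by adding removal steps beyond those of the reference. Nothing is assumed about the form of the cuts, distances or observables.

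A natural attempt at a proof keeps the selected objects, together with whatever removes them in the other workflow. This need not stop at a bounded size. A remover retained for $P$ may need its own remover in $Q$, which may need another in $P$, and so on. We instead turn a difference between two workflows into a difference between two nearly identical inputs of a single workflow.

**Lemma 1.** *Let $f_1,f_2$ be workflows of depth 0, width at most $n$ and degree at most $d$. Let $W,S_1,S_2$ be finite sets with $W$ disjoint from $S_1\cup S_2$. Suppose $f_1(X\cup S_1)=f_2(X\cup S_2)$ for all $X\subsetneq W$, but not for $X=W$. Then $|W|\le 2n+d$.*

*Proof.* Let $C$ consist of the objects of $W$ picked by $f_1$ on $W\cup S_1$ or by $f_2$ on $W\cup S_2$. Then $|C|\le 2n$.

For $C\subseteq X\subseteq W$ the picks do not depend on $X$. Grouping the terms of (3.2) by $A\cap W$ shows that $h(X)=f_1(X\cup S_1)-f_2(X\cup S_2)$ has the form required in (3.3). If $|W\setminus C|>d$, we may take the $B_i$ to be singletons. The sum then reduces to $h(W)\ne0$, a contradiction. ∎

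Call a triple of finite sets $(W,S_1,S_2)$ *critical* for a workflow $G$ if

- $S_1\cup S_2$ has at most two elements and is disjoint from $W$, and
- $G(X\cup S_1)=G(X\cup S_2)$ for all $X\subsetneq W$, but not for $X=W$.

**Lemma 2.** *Let $G$ be ordered, with depth $t$, width at most $n$ and degree at most $d$. Every critical triple for $G$ has $|W|\le 2n+2t+d$.*

*Proof.* We use induction on $t$. The case $t=0$ is Lemma 1. For $t>0$ write $G=G'\circ c$, where $c$ is the first removal step. Arrows below refer to $c$. It suffices to construct a critical triple for $G'$ while losing at most two elements of $W$.

Every critical triple for $G$ has the following property:

$$\text{no arrow leads from } W\cup(S_1\cap S_2)\text{ into }W.\tag{3.5}$$

Suppose such an arrow ended at $w$. By (3.1), deleting $w$ would change neither $G(W\cup S_1)$ nor $G(W\cup S_2)$. The two sides would then differ at $X=W\setminus\{w\}$, contrary to criticality.

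Put $S=S_1\cup S_2$.

*Case 1: no arrow leads from $S$ into $W$.* Let $S^\dagger$ be the set of elements of $S$ that have a remover in $W$. Choose one such remover for each, and call the chosen set $Y$. Thus $|Y|\le|S^\dagger|\le2$.

No element of $W$ is removed. For every $X\subseteq W\setminus Y$ we therefore have

$$c(X\cup Y\cup S_i)=X\cup S_i',\qquad S_i'=Y\cup\big(c(S_i)\setminus S^\dagger\big).$$

Moreover $|S_1'\cup S_2'|\le|Y|+|S|-|S^\dagger|\le2$. Hence $(W\setminus Y,S_1',S_2')$ is critical for $G'$, and we have lost $|Y|\le2$ elements.

*Case 2: there is an arrow $z\to w$ with $z\in S$ and $w\in W$.* By symmetry assume $z\in S_1$. Then $z\notin S_2$ by (3.5), so $|S_2|\le1$.

Let $\widetilde W=W\setminus\{w\}$. For every $X\subseteq\widetilde W$, criticality and (3.1) give

$$G(X\cup S_2)=G(X\cup S_1)=G(X\cup\{w\}\cup S_1).$$

By criticality again, the last expression equals $G(X\cup\{w\}\cup S_2)$ exactly when $X\ne\widetilde W$. Thus $(\widetilde W,\,S_2\cup\{w\},\,S_2)$ is critical for $G$.

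This new triple falls under Case 1. No arrow leads from $S_2$ into $\widetilde W$, by (3.5) for the new triple. No arrow leaves $w$, because $c$ is one-sided.

Finally, $w$ has no remover in $\widetilde W$, by (3.5) for the original triple. Applying Case 1 therefore loses at most $|S_2|\le1$ element in addition to $w$. ∎

*Proof of Theorem 1.* Choose an inclusion-minimal subset $V$ of the given event with $P(V)\ne Q(V)$. Call a workflow *idle* if none of its removal steps has an arrow with both ends in $V$. An idle workflow acts on subsets of $V$ as a workflow of depth 0.

If both workflows are idle, Lemma 1 with $S_1=S_2=\emptyset$ gives $|V|\le2n+d$.

Otherwise, name them so that $P$ is not idle and $Q$ is either idle or of depth $T$. Take the first step of $P$ that has an arrow $y\to z$ inside $V$, and put $W=V\setminus\{y,z\}$. Earlier steps do nothing to subsets of $V$, so (3.1) gives

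$$P(X\cup\{y,z\})=P(X\cup\{y\})\qquad\text{for all }X\subseteq W.$$

The workflows agree on every subset of $V$ except $V$ itself. The same identity therefore holds for $Q$ exactly when $X\neq W$. Thus $(W,\{y,z\},\{y\})$ is critical for $Q$. Lemma 2, with $t=0$ if $Q$ is idle and $t=T$ otherwise, gives $|V|=|W|+2\le K$. ∎

The coefficients of $n$ and $d$ in (3.4) are optimal, and the dependence on $T$ must be linear.

**Proposition 1.** *For all $n\ge1$ and $T,d\ge0$, there are inequivalent workflows as in Theorem 1 that agree on all events with fewer than $2n+T+d+1$ objects.*

*Proof.* Take disjoint sets $C,D,H$ of sizes $n,n,d$. Take further objects $v_0,\dots,v_T$, and let $v_{T+1}$ be an element of $C$.

Both workflows end with one pick of arity $n$. It chooses $C$ if all of $C$ is live, and otherwise $D$ if all of $D$ is live. The output is 1 if $D$ is picked and all of $H$ is live, and 0 otherwise. This has degree $d$.

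Let $P$ perform the $T+1$ successive steps $v_0\to v_1,\dots,v_T\to v_{T+1}$. Let $Q$ omit the first of them.

If some $v_i$ is absent, the two workflows treat $v_{T+1}$ identically. If all are present, survival alternates along the chain, and $v_{T+1}$ survives in exactly one workflow. Its survival affects the output exactly when the rest of $C\cup D\cup H$ is present. The workflows therefore differ precisely on events containing all $2n+d+T+1$ objects. ∎

An agent may also call the tools in an unconventional order, or use two-sided removal. A threshold still exists, although our bound is much larger.

**Theorem 2.** *Let $P,Q$ be forward workflows with depths $T_P,T_Q$, widths $n_P,n_Q$ and degree at most $d$. The conclusion of Theorem 1 holds with*

$$K=5^{T_P+T_Q}\,(n_P+n_Q+d+10).$$

The proof is given in Appendix A.

### 3.4 Semantic versus schema validation

In a computer, objects are bit strings, and the relations, orders and functions $g$ are Boolean circuits. Our theorems allow arbitrary predicates, so they apply to these circuits with their rounding included. Only the sum (3.2) must be exact. This holds automatically for $d=0$, and also for lists, histogram counts and fixed-point sums without overflow.

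**Corollary 1.** *Equivalence of two forward workflows, on events of all multiplicities, is decided by one Boolean satisfiability query. If they are inequivalent, the query returns a distinguishing event with at most $K$ objects. For ordered workflows with fixed degree and fixed maximal pick arity, the query has polynomial size.*

*Proof.* Introduce $K$ object slots, each with a presence bit, and require occupied slots to hold distinct objects. A removal step needs at most $K^2$ copies of its relation. A pick of arity $r$ needs at most $K^r$ admissibility tests and comparisons. The output has at most $(K+1)^d$ terms.

Assert that the two outputs differ. Any satisfying assignment is a distinguishing event. By Theorem 1 or 2, an assignment exists whenever the workflows are inequivalent. The size claim follows from (3.4). ∎

We call this procedure the *validator*. It needs only the sequence of tool calls, so it can run before any events are generated. An agent may also supply its own cuts or pairing scores, provided they are given as finite circuits. A rejection comes with a small event that can be returned to the agent as a structured error.

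### 3.5 Partial requirements

A researcher may wish to fix only part of an analysis. We model a *requirement* of width $m$ as a sequence of picks of total arity $m$, made on the full event, that determines a set of allowed outputs. For example, one may require the correct $m^{\min}_{\rm LQ}$ whenever the two leading leptons and the two leading jets separated from them are hard and central, and allow anything otherwise. This requirement has $m=4$.

**Proposition 2.** *Let $P$ be ordered, with depth $T$, width $n$ and degree 0. If $P$ violates a requirement of width $m$ on an event, it violates it on a subset with at most $n+(T+1)m$ objects.*

*Proof.* Start with the objects picked by the requirement. For each one that $P$ removes, add an object that removed it, and repeat for the added objects. A remover survives the step in which it acts, so each such chain has at most $T+1$ members. Add the objects picked by $P$, which are never removed, and call the result $X$.

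Every object of $X$ that was removed in the original event has a remover in $X$. By induction on the steps, each live set on $X$ is the original live set intersected with $X$. Both $P$ and the requirement thus make the same picks as before, and the violation persists. ∎

The encoding of Corollary 1 therefore decides such requirements as well.

## 4 The validated leptoquark workflow

### 4.1 Example certificate and counterexample

The reference of Section 2 has $T=1$, $n=4$ and $d=0$. Theorem 1 gives the following statement.

> An ordered workflow that computes its result from at most four picked objects equals $P_{\rm ref}$ on all events if and only if it does so on events with at most **twelve** objects.

This holds however many cuts and removal steps the agent has used. One certificate covers every scan point, every background sample and collision data.

Semantic validation is stricter than the peak criterion. Consider the workflow $P_{\rm tr}$ printed in Section 4.1 of Ref. [1], whose distributions are reported to peak at the generated masses. It clusters the full particle record and takes the two hardest leptons and the two hardest jets. It then reconstructs with $\Delta R>0.4$, with no earlier overlap removal.

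The transcript is abridged and we have not inspected the code. What follows takes the printed calls and tool descriptions at face value. On that reading, an isolated electron also forms a jet. Consider these six massless objects at $\eta=0$:

| Objects | $p_T$ [GeV] | $\phi$ |
|---|---|---|
| $e^+$ and its own jet | 1000 | $0$ |
| $e^-$ and its own jet | 1000 | $\pi$ |
| first quark jet | 500 | $\pi/2$ |
| second quark jet | 500 | $3\pi/2$ |

Pair masses follow from $m^2=2p_Tp_T'(1-\cos\Delta\phi)$. The reference discards the electron jets and returns 1000 GeV. The workflow $P_{\rm tr}$ selects the electron jets. Its only separated pairing joins each electron to the other electron's jet, which gives 2000 GeV.

This confusion is common. Work at leading order and narrow width, with massless daughters and before generator cuts. Consider events whose four daughters are central and mutually separated, so that each forms a jet.

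A scalar decays isotropically. Exchanging the electron and quark momenta within either decay therefore preserves both the distribution and the set of jet momenta. Among the four configurations related by these exchanges, at most one has quarks as both leading jets. Thus $P_{\rm tr}$ uses an electron as a jet in at least three quarters of these events.

### 4.2 Range and limitations

The restriction to forward workflows cannot be dropped, even for ordinary $\Delta R$ cuts.

**Proposition 3.** *If a single call may consult discarded objects, there is no threshold depending only on depth, width and degree.*

*Proof.* Fix an integer $m\ge2$ and set $R=4\pi/(5m)$. Take three kinds of object $a,b,c$, all cut to $|\eta|\le R/10$. Let $Q$ reject every event. Let $P$ accept when the following conditions hold:

1. There is an object of kind $a$.
2. Objects of different kinds are separated by $\Delta R\ge 3R/4$.
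3. Within $\Delta R<R$, every $a$ has a $b$, every $b$ has a $c$, and every $c$ has an $a$.

The first two conditions need picks of arity 1 and 2. The third needs three removal calls and one pick to look for a survivor. Only the last removal call consults discarded objects, namely those of kind $a$. None of these counts depends on $m$.

The workflows are inequivalent. Indeed, $P$ accepts $3m$ objects at $\eta=0$, equally spaced in $\phi$ in the order $a,b,c,a,\dots$, because their spacing is $5R/6$.

In any accepted event, following condition 3 from object to object leads to a closed cycle. Since $|\Delta\eta|\le0.2R$, every link has $0.55R\le|\Delta\phi|<R$. Two consecutive links in opposite directions would bring objects of different kinds within $0.45R+0.2R<3R/4$, violating condition 2.

The cycle must therefore wind around the beam. It contains more than $2\pi/R=5m/2$ objects, and $m$ is arbitrary. ∎

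The certificate also has four practical limits.

- **Front end.** It says nothing about the model file, the generators or the jet algorithm.
- **Trusted components.** It assumes a correct solver and tools that match their declared semantics. Unrestricted Python code is not covered.
- **Unphysical witnesses.** Equivalence is demanded on all object lists. A workflow may be rejected because of an event that the front end never produces.
- **Cost.** A small satisfiability query can still be hard to solve. We have not measured solver times.

## 5 Reliability

### 5.1 Task and assumptions

Each agent run submits a forward workflow or fails to submit one. A submission is *correct* if it returns the intended output on every event. It then reproduces the intended histograms exactly on every sample.

If a reference exists, such as a benchmark solution or a preserved analysis, the validator can be used directly. If none exists, we assume that the user can answer one kind of question. Shown an event and two different outputs, the user chooses the intended output whenever it is one of the two.

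In the second setting we keep a current candidate and compare each new submission with it. An equivalent submission is dropped. Otherwise the user is shown the distinguishing event, and the preferred workflow becomes the current candidate.

Selection by distinguishing inputs is due to Jha et al. [20] and has been applied to LLM programs by ExPairT-LLM [21]. Our contribution is that the comparison never misses a difference, at any multiplicity, and that the questions have bounded size.

### 5.2 Results

**Theorem 3.** *The following statements hold for every LLM backend.*

*(a) Given a forward reference workflow, the validator accepts a submission if and only if it is correct. This remains true when the agent sees earlier verdicts and counterexamples.*

*(b) Without a reference, selection among $k$ runs asks at most $k-1$ questions. Each concerns an event within the threshold $K$ of the pair compared. The selected workflow is correct whenever any submission is correct.*

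*(c) If the runs are independent and each is correct with probability $p$, the procedure in (b) succeeds with probability*

$$1-(1-p)^k=\text{pass@}k\tag{5.1}$$

*and asks at most $k(1-p)$ questions on average. No rule that selects among the $k$ submissions has a higher success probability.*

*Proof.* Part (a) is Corollary 1, which holds for every submission regardless of how it was produced.

For (b), there are at most $k-1$ comparisons. When a correct workflow meets an incorrect one, the validator finds an event on which they differ, and the user chooses the correct output. Thus the first correct submission becomes the current candidate and is never displaced.

For (c), the procedure succeeds exactly when some run is correct, which is the event defining pass@$k$ [22]. No selection rule can succeed outside this event. Each question eliminates an incorrect submission, and the expected number of these is at most $k(1-p)$. ∎

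The guarantees compare with those of Ref. [1] as follows.

| | HEPTAPOD [1] | With semantic validation |
|---|---|---|
| Object checked | Individual calls | The composed analysis |
| Evidence of success | Peak positions in three samples | Equality on every event |
| Incorrect analysis accepted | Possible | Impossible, given a reference |
| Use of $k$ attempts | pass@$k$ is reported | pass@$k$ is attained without an answer key |

As an illustration, $p=0.7$ and $k=8$ give a failure probability of $6.6\times10^{-5}$, with at most 2.4 questions on average. This is a consequence of (5.1), not a measurement. The rate 7/10 of Ref. [1] refers to the weaker peak criterion, and the probability of exact correctness for that backend may be lower. Part (a) does not depend on $p$.

## 6 Conclusions

We have shown that the correctness of an agent-composed collider analysis can be decided on events of bounded size. For workflows that clean first and select afterwards, the threshold is linear and optimal within a factor of two. For the leptoquark example it is twelve objects. Given a reference, the analysis stage thus acquires a guarantee that holds for each run and every backend, where previously only a success rate was available. Without a reference, the same theorem reduces the comparison of independent runs to a few questions about small events.

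The results suggest a design rule for HEP harnesses: once overlap removal has discarded an object, later calls should not see it. Theorem 2 shows that this rule is enough for a threshold to exist, and Proposition 3 shows that one exception can destroy it.

The next step is to implement the validator and measure its cost in a controlled setting such as Ref. [8]. Open mathematical questions include the exact coefficient of $T$ in Theorem 1, whether Theorem 2 admits a polynomial bound, and how to compare workflows with different jet definitions.

## A Tool calls in arbitrary order

We prove Theorem 2 with a commuting-square argument of the kind familiar from term rewriting. The objects in $L\setminus c(L)$ will be called *victims*.

**Lemma 3.** *For a one- or two-sided step on $L$, there are disjoint nonempty sets of victims, called units, with the following properties.*

1. *Each unit has at most two elements. The number of victims is at most four times the number of units.*
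2. *Each unit $Z$ lies in a guard set $\Gamma(Z)$ of at most five objects. For every $Z'$ disjoint from $\Gamma(Z)$ with $|Z'|\le2$,*

$$c\big(L\setminus(Z\cup Z')\big)=c(L\setminus Z').$$

*Proof.* For a one-sided step, make each victim a unit, guarded by itself and one remover. Then apply (3.1).

For a two-sided step, the relation is a graph on the victims with no isolated vertices. Make each two-vertex component a unit, guarded by itself.

In the remaining graph, call a vertex *light* if its degree is at most 3. Call it *spare* if it has no neighbor of degree 1 and at most three light neighbors. Make each spare vertex $z$ a unit. Its guard consists of $z$, one neighbor of $z$, and, for each light neighbor $w$ of $z$, one neighbor of $w$ other than $z$.

After $Z'$ is deleted, $z$ is still a victim. Each remaining neighbor of $z$ still has a neighbor other than $z$, either in the guard or because its degree was at least 4. Deleting $z$ therefore leaves the survivors unchanged. This proves property 2.

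For the count, let $s$ be the number of spare vertices. Vertices of degree 1 are spare, so at most $s$ vertices have a neighbor of degree 1. Every light vertex is spare or has such a neighbor, so there are at most $2s$ light vertices. At most $3(2s)/4$ vertices can then have four or more light neighbors. The remaining graph thus has at most $s+s+3s/2\le4s$ vertices. ∎

*Proof of Theorem 2.* Let $V$ be an inclusion-minimal distinguishing subset. We advance through $P$ and $Q$ while enlarging a set $S\subseteq V$, initially empty. We maintain the following invariant for both workflows.

> For every $X$ with $S\subseteq X\subseteq V$, the execution on $X$ has so far made the same picks as on $V$. Its live set is the live set on $V$ intersected with $X$.

To pass a pick, add the objects picked on $V$ to $S$. To pass a removal step, add a set containing a live remover of every victim on $V$. Both actions preserve the invariant.

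Put $\mu=|S|+d+10$. A pick increases $\mu$ by at most its arity. We show that, when neither workflow is at a pick and one is unfinished, some removal step can be passed while multiplying $\mu$ by at most 5.

*Both workflows are at a removal step.* Let $a$ and $b$ count the units of $P$ and of $Q$ that are disjoint from $S$. Suppose that such units $Z$ of $P$ and $Z'$ of $Q$ each avoid the other's guard. The invariant, Lemma 3 and the minimality of $V$ then give

$$\begin{aligned}P(V)&=P(V\setminus Z)=Q(V\setminus Z)=Q\big(V\setminus(Z\cup Z')\big)\\&=P\big(V\setminus(Z\cup Z')\big)=P(V\setminus Z')=Q(V\setminus Z')=Q(V),\end{aligned}$$

a contradiction. So in every such pair, one unit meets the other's guard.

A guard meets at most five disjoint units. Hence $ab\le5a+5b$, and $\min(a,b)\le10$. One workflow therefore has at most $|S|+10$ units and at most $4(|S|+10)$ victims. Passing its step leaves at most $5|S|+40$ objects in $S$, as required.

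*One workflow, say $P$, has finished.* Partition the victims of the current step of $Q$ into *blocks*. For a one-sided step, use singletons. For a two-sided step, use the stars of an inclusion-minimal edge cover. Deleting any union of blocks leaves the survivors unchanged.

Suppose $d+1$ blocks are disjoint from $S$. Deleting a nonempty union of them gives a proper subset of $V$ on which $Q$, and hence $P$, takes the value $Q(V)$. By the invariant, $P$ has the form required in (3.3) between $S$ and $V$. That identity gives $P(V)=Q(V)$, a contradiction.

There are thus at most $|S|+d$ blocks. Two objects per block supply all the removers needed; for a star, take its center and one leaf. Passing the step leaves at most $3|S|+2d$ objects in $S$, again as required.

*Both workflows have finished.* Now $P-Q$ has the form required in (3.3) between $S$ and $V$, and it is nonzero only at $V$. As in Lemma 1, $|V\setminus S|\le d$. Therefore

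$$|V|\le\mu\le5^{T_P+T_Q}(n_P+n_Q+d+10).\qquad∎$$

## B Tools

We use the tool descriptions in Appendix B of Ref. [1]. A *collection* is represented as the set of live objects satisfying a predicate, which may depend on earlier picks. It is *truncated* if all its members have been picked.

A harness can guarantee a forward workflow as follows. It first splits the event into disjoint collections, and it then retires each collection once a call has filtered or merged it. Each call preserves the representation above, as the table shows.

| Tool or use | Representation |
|---|---|
| `ApplyCuts`, `FilterByPDGID`, `MergeObjectCollections` | Conjunction or disjunction of predicates |
| `SortByPt` | A choice of order for later picks |
| `GetHardestN`, `GetHardestNJets`, selection among the first $N$ entries | $N$ picks of arity 1 |
| `FilterByDeltaR` between two untruncated collections | One removal step: one-sided for `remove_first` or `remove_second`, two-sided if both members of a close pair are dropped |
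| `FilterByDeltaR` involving a truncated collection | New predicates, and at most one pick per truncated object to find a close partner |
| `ResonanceReconstruction`, symmetric two-body template | A function of the picks for truncated inputs, otherwise one pick of arity 4 |
| Lists of $p_T$, $\Delta R$ or $r$-body masses over untruncated collections | An output of degree 1, 2 or $r$ |

Event-level quantities supplied by the front end, such as missing momentum, are carried as one additional object. A cut $H_T>h$ on jets with $p_T\ge p_{\min}>0$ is decided by picking the $\lfloor h/p_{\min}\rfloor+1$ hardest jets.
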